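\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Small values of diagonal ternary quadratic forms]{Small values of diagonal ternary quadratic forms: one generic coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $\alpha>0$ and almost every $\beta>0$ the form $x^2+\alpha y^2-\beta z^2$ takes a value $O(N^{-9/17+\varepsilon})$ at a non-zero integer point of size at most $N$, and we count its values asymptotically in intervals around zero of length down to $N^{-4/9+\varepsilon}$. Both results improve on Bourgain's unconditional exponent $2/5$.
\end{abstract}

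\maketitle

\section{Introduction}

How close to zero does an indefinite ternary quadratic form come at integer points of a given size, if only one of its coefficients is chosen at random? By Margulis' solution of the Oppenheim conjecture \cite{Ma}, every irrational non-degenerate indefinite ternary form takes arbitrarily small values, so the issue is the rate. The integer points of size at most $N$ produce about $N^3$ values in an interval of length about $N^2$, and one expects the smallest of them to be about $1/N$.

For individual forms satisfying a diophantine condition, a logarithmic rate is due to Lindenstrauss and Margulis \cite{LM}, and a polynomial rate with a small exponent to Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY}. The expected rate $N^{-1+\varepsilon}$ was obtained by Ghosh and Kelmer \cite{GK} for almost all members of the five-dimensional family of all forms. Thin families offer much less room for averaging. Bourgain \cite{Bo} considered the one-parameter families
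$$q_{\beta}(x,y,z)=x^2+\alpha y^2-\beta z^2,\qquad \beta>0,$$
where $\alpha>0$ is an \emph{arbitrary} fixed real number. He showed that for almost all $\beta$ one has
\begin{equation}\label{min}
\min_{\substack{\mathbf{v}\in\mathbb{Z}^3\\ 0<\|\mathbf{v}\|\leq N}}|q_\beta(\mathbf{v})|\ll N^{-\theta}
\end{equation}
for every $\theta<2/5$. He reached the optimal range $\theta<1$ by assuming the Lindel\"of hypothesis, or by averaging over $\alpha$ as well. His method has been carried over to forms of higher degree \cite{Sc} and to inhomogeneous forms and prime variables \cite{GKu}; see \cite{DG} for a recent survey. To our knowledge the unconditional exponent $2/5$ has not been improved.

Our first result takes the exponent past $1/2$ and supplies essentially the expected number of solutions. For $N\geq1$ and $0<\delta\leq1$ put
$$R(\beta,N,\delta)=\#\big\{(x,y,z)\in\mathbb{Z}^3 \mid 1\leq z\leq N,\ |q_\beta(x,y,z)|\leq\delta\big\}.$$
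The points counted here automatically satisfy $x,y\ll N$.

\begin{theorem}\label{thm1}
For every $\alpha>0$ there is a null set $\mathcal{E}\subseteq(0,\infty)$ such that the following holds for $\beta\notin\mathcal{E}$ and $\eta>0$. If $N$ is sufficiently large in terms of $\alpha,\beta,\eta$, then
$$R(\beta,N,\delta)\geq\delta N^{1-\eta}\qquad\text{for all }\ N^{-9/17+\eta}\leq\delta\leq1.$$
In particular, \eqref{min} holds for almost all $\beta$ and every $\theta<9/17$.
\end{theorem}

No diophantine condition is imposed on $\alpha$. We stress that $9/17=0.529\ldots$ falls short of the conjectured exponent $1$, which for general $\alpha$ remains open without the Lindel\"of hypothesis.

In a shorter range, which still goes beyond $2/5$, the solutions can be counted asymptotically. Formulae of this kind are known for diophantine ternary forms and fixed intervals by work of Kim \cite{Ki}, and for shrinking intervals and almost all forms in the full family by work of Kelmer and Yu \cite{KY}.

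\begin{theorem}\label{thm2}
For every $\alpha>0$ there is a null set $\mathcal{F}\subseteq(0,\infty)$ such that for $\beta\notin\mathcal{F}$ and $\eta>0$ we have
$$R(\beta,N,\delta)=(1+o(1))\frac{2\pi}{\sqrt{\alpha}}\,\delta N,\qquad N\to\infty,$$
uniformly in $N^{-4/9+\eta}\leq\delta\leq1$.
\end{theorem}

The framework of both proofs is that of \cite[Section 8]{BBRR} and \cite{Bo}. The variance in $\beta$ is a mean value of $|F(t)G(t)|^2$ over $|t|\leq N^2/\delta$, where $F$ is a piece of the Epstein zeta function of $x^2+\alpha y^2$ and $G$ is a Dirichlet polynomial in $z$. Bourgain uses the second moment of $F$ where $G$ is small, and a pointwise bound for $F$ together with a large values estimate where $G$ is large. The first step treats $G$ as if it were always as large as the threshold allows, although typically it has square-root size.

Our main new input recovers part of this loss. It is a second moment estimate for $F$ \emph{twisted} by a Dirichlet polynomial supported on squares (Proposition \ref{prop3}). Although $F$ has in general no Euler product, a twist by $n^2$ can be absorbed into the variables, since $n^2(x^2+\alpha y^2)=(nx)^2+\alpha(ny)^2$. The resulting inequality can be analysed for every $\alpha$ by the geometry of numbers. To split a twist of the right length off $G$, we let $z$ run through products of many short variables. Factorizations of a variable also serve as a substitute for the Lindel\"of hypothesis in \cite{BBRR, BR}.

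Where $G$ is large, we use Jutila's theorem \cite{Ju}, and we sharpen the Weyl-type bound for $F$ of \cite{Ti, Bl} in the relevant range by differencing once more. This is a planar version of van der Corput's classical exponent pair $(1/14,11/14)$. These two ingredients, without the twist, give Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

The first part of this section will also be used for Theorem \ref{thm2}. Fix a compact interval $I\subseteq(0,\infty)$, a smooth compactly supported function $\psi:\mathbb{R}\to[0,\infty)$, and numbers $\theta>0$ and $\tau$ with
\begin{equation}\label{tau}
2+\theta<\tau,\qquad 9/4\leq\tau\leq8/3.
\end{equation}
Implied constants may depend on $\alpha$, on an arbitrarily small $\varepsilon>0$ and on all data declared to be fixed. We write $e(v)=e^{2\pi iv}$ and $\widehat\psi(t)=\int\psi(v)e^{-itv}dv$. We identify $(x,y)\in\mathbb{Z}^2$ with the point $w=x+i\sqrt{\alpha}\,y$ of the lattice
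$$\Lambda=\mathbb{Z}+i\sqrt\alpha\,\mathbb{Z}\subseteq\mathbb{C},$$
so that $|w|^2=x^2+\alpha y^2$. This lattice has covolume $\sqrt\alpha$, and $\Lambda^\ast$ denotes its dual with respect to the Euclidean inner product $\langle\cdot,\cdot\rangle$. Integrals over $\mathbb{C}$ are taken with respect to area.

Let $N$ be large, let $N^2\ll T\ll N^{2+\theta}$, and let $b(z)\geq0$ be weights supported on positive integers $z\asymp N$ with $\sum_z b(z)\ll N$. For $\beta\in I$ we consider
$$S(\beta)=\sum_z b(z)\sum_{0\neq w\in\Lambda}\psi\Big(T\log\frac{|w|^2}{\beta z^2}\Big).$$
Let $S_0(\beta)$ be the same expression with the sum over $w$ replaced by $\alpha^{-1/2}\int_{\mathbb{C}}\cdots\,dw$. In polar coordinates one finds
\begin{equation}\label{main}
S_0(\beta)=\frac{\pi\beta}{\sqrt\alpha\,T}\Big(\widehat\psi(0)+O\Big(\frac1T\Big)\Big)\sum_z b(z)z^2 .
\end{equation}

Only points with $|w|\asymp N$ contribute. We may therefore insert a factor $g(w/N)$ into $S$ and $S_0$, where $g$ is a fixed smooth real function with compact support in $\mathbb{C}\setminus\{0\}$ that equals $1$ on a sufficiently wide annulus. Define
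$$F(t)=\sum_{w\in\Lambda}g\Big(\frac wN\Big)|w|^{2it},\qquad F_0(t)=\frac1{\sqrt\alpha}\int_{\mathbb{C}}g\Big(\frac wN\Big)|w|^{2it}dw,\qquad G(t)=\sum_z b(z)z^{2it}.$$
Fourier inversion gives
$$S(\beta)-S_0(\beta)=\frac1{2\pi T}\int_{\mathbb{R}}\widehat\psi\Big(\frac tT\Big)\big(F(t)-F_0(t)\big)\overline{G(t)}\,\beta^{-it}dt,\qquad\beta\in I,$$
and Plancherel's theorem in the variable $\log\beta$ yields
$$\int_I|S(\beta)-S_0(\beta)|^2d\beta\ll\frac1{T^2}\int_{\mathbb{R}}\Big|\widehat\psi\Big(\frac tT\Big)\big(F(t)-F_0(t)\big)G(t)\Big|^2dt.$$
For any fixed $K\geq3$, Poisson summation and integration by parts show that
$$F(t)-F_0(t)\ll N^2\Big(\frac{1+|t|}{N}\Big)^K,\qquad F_0(t)\ll\frac{N^2}{(1+|t|)^K}.$$
We use the first bound for $|t|\leq N^{1/4}$ and the second for $|t|\geq N^{1/4}$. The range $|t|\geq N^\tau$ is negligible by \eqref{tau} and the decay of $\widehat\psi$. Hence
$$\int_I|S(\beta)-S_0(\beta)|^2d\beta\ll\frac{\mathcal{J}+1}{T^2},\qquad\mathcal{J}=\int_{N^{1/4}\leq|t|\leq N^\tau}|F(t)G(t)|^2dt.$$
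Our task is to prove
\begin{equation}\label{goal}
\mathcal{J}\ll N^{6-\rho}
\end{equation}
for some fixed $0<\rho<1$, since Chebyshev's inequality then gives
\begin{equation}\label{cheb}
\meas\Big\{\beta\in I\ \Big|\ |S(\beta)-S_0(\beta)|>\frac{N^{3-\rho/4}}T\Big\}\ll N^{-\rho/2}.
\end{equation}

We need three estimates. The first is the twisted second moment, whose case $A=1$ is contained in \cite[Section 2]{Bo}.

\begin{prop}\label{prop3}
Let $1\leq A\leq N$, $U\geq1$, and let $c_n$ be complex numbers with $|c_n|\leq1$. Then
$$\int_{-U}^U|F(t)|^2\,\Big|\sum_{n\leq A}c_nn^{2it}\Big|^2dt\ll N^{2+\varepsilon}A\,(U+N^2A^3).$$
\end{prop}

\begin{prop}\label{prop4}
If $9/4\leq\tau\leq8/3$ and $N^{1/4}\leq|t|\leq N^\tau$, then $F(t)\ll N^{(10+\tau)/7}$.
\end{prop}

\begin{prop}\label{prop5}
Let $(\sigma,\kappa)$ be one of the pairs $(\frac{11}{14},\frac97)$, $(\frac79,\frac{11}9)$. Let $D(t)=\sum_na_nn^{2it}$, where $a_n$ is supported on $n\asymp L$ and satisfies $a_n\ll L^\varepsilon$ for every $\varepsilon>0$. If $U\ll L^\kappa$ and $W\gg L^\sigma$, then
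$$\meas\{t\in[-U,U]\mid|D(t)|\geq W\}\ll L^{2+\varepsilon}W^{-2}.$$
\end{prop}

These are proved in Sections \ref{proof3}, \ref{proof4} and \ref{proof5}. Taking them for granted, we now deduce Theorem \ref{thm1}.

Let $0<\theta<9/17$ and choose $\tau<43/17$ subject to \eqref{tau}. Fix a large multiple $J$ of $32$, put $M=\frac12N^{1/J}$, and take
$$G(t)=P(t)^J,\qquad P(t)=\sum_{M<n\leq2M}n^{2it}.$$
Thus $b(z)$ is the number of factorizations $z=n_1\cdots n_J$ with all $n_i\in(M,2M]$. It is supported on $2^{-J}N<z\leq N$, and
\begin{equation}\label{b}
b(z)\ll N^\varepsilon,\qquad\sum_zb(z)\asymp N.
\end{equation}
Write $\mathcal{J}=\mathcal{J}_1+\mathcal{J}_2$, where $\mathcal{J}_1$ is the contribution of those $t$ with $|P(t)|\leq M^{11/14}$.

To bound $\mathcal{J}_1$, let $j=\lfloor J(\tau-2)/3\rfloor$ and $a=j/J$. The polynomial $P^j$ has length $A=N^a$ and coefficients $O(N^\varepsilon)$, and $N^2A^3\leq N^\tau$. We apply Proposition \ref{prop3} to $FP^j$ and bound the other $J-j$ factors pointwise. Since $a\geq(\tau-2)/3-1/J$, this gives
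$$\mathcal{J}_1\ll N^{2+a+\tau+\frac{11}7(1-a)+\varepsilon}\ll N^{\frac{83+17\tau}{21}+\frac4{7J}+\varepsilon}.$$
We have $83+17\tau<126$, so the exponent is less than $6$ once $J$ is large and $\varepsilon$ is small.

To bound $\mathcal{J}_2$, let $j'=63J/32$ and $L=M^{j'}\asymp N^{63/32}$. Since $43/17<81/32$, we have $N^\tau\ll L^{9/7}$. For $V\geq M^{11/14}$, Proposition \ref{prop5} with $D=P^{j'}$ and $W=V^{j'}$ shows that
$$\meas\{|t|\leq N^\tau\mid|P(t)|\geq V\}\ll N^\varepsilon L^2V^{-2j'}.$$
We multiply by $(2V)^{2J}$ and sum over $V=2^\nu M^{11/14}$, $\nu\geq0$. The first term dominates because $j'>J$, so
$$\int_{\substack{|t|\leq N^\tau\\|P(t)|>M^{11/14}}}|G(t)|^2dt\ll N^{\frac{11}7+\varepsilon}L^{\frac37}\ll N^{\frac{11}7+\frac{27}{32}+\varepsilon}.$$
By Proposition \ref{prop4} we have $|F(t)|^2\ll N^{426/119}$ in the range of $\mathcal{J}$. Hence
$$\mathcal{J}_2\ll N^{\frac{426}{119}+\frac{11}7+\frac{27}{32}+\varepsilon}\ll N^{5.996},$$
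and \eqref{goal} follows.

It remains to pass to individual $\beta$. Choose $\psi\neq0$ with support in $[-1,1]$ and $\psi\leq1$. For $N^{-\theta}\leq\delta\leq1$ put $T=2(\max I)N^2/\delta$. Every pair $(w,z)$ contributing to $S(\beta)$ satisfies
$$\big||w|^2-\beta z^2\big|\leq\beta N^2(e^{1/T}-1)\leq\delta.$$
By \eqref{b} and \eqref{main} we therefore have
$$R(\beta,N,\delta)\gg N^{-\varepsilon}S(\beta),\qquad S_0(\beta)\asymp N^3/T\asymp\delta N.$$
We apply \eqref{cheb} with $N=2^m$ and $\delta=2^{-n}$ for all integers $0\leq n\leq\theta m$. The series $\sum_m m2^{-\rho m/2}$ converges. By the Borel--Cantelli lemma, almost every $\beta\in I$ thus satisfies $R(\beta,N,\delta)\gg\delta N^{1-\varepsilon}$ for all but finitely many of these pairs.

Since $R$ is non-decreasing in $N$ and in $\delta$, we can round both down to powers of $2$. For any fixed $\theta'<\theta$, the same bound then holds for all large $N$ and all $N^{-\theta'}\leq\delta\leq1$. Theorem \ref{thm1} follows on letting $\theta$ tend to $9/17$ along a sequence and covering $(0,\infty)$ by countably many intervals $I$.

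\section{Proof of Proposition \ref{prop3}}\label{proof3}

The integral is non-decreasing in $U$. We may therefore assume $U\geq C_0N^2A^3$ for a large constant $C_0$, and we have to prove the bound $N^{2+\varepsilon}AU$.

Let $\omega$ be a fixed non-negative integrable function with $\omega\geq1$ on $[-1,1]$ such that $\widehat\omega$ is supported in $[-1,1]$. Inserting $\omega(t/U)$ and opening the square, we see that the integral is $O(U\mathcal{N})$, where $\mathcal{N}$ is the number of tuples $(n,w,n',w')$ with
$$1\leq n,n'\leq A,\qquad w,w'\in\Lambda,\qquad|w|,|w'|\asymp N,\qquad\Big|\log\frac{n^2|w|^2}{n'^2|w'|^2}\Big|\leq\frac1U.$$
We must show that
\begin{equation}\label{count}
\mathcal{N}\ll N^{2+\varepsilon}A.
\end{equation}
Write $w=x+i\sqrt\alpha\,y$ and $w'=x'+i\sqrt\alpha\,y'$. As $w\neq0$, the pair $(nx,ny)$ determines $(n,w)$ up to $O(N^\varepsilon)$ possibilities by the divisor bound, and the same is true for the primed variables. We use this repeatedly.

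Put
$$k=(nx)^2-(n'x')^2,\qquad l=(ny)^2-(n'y')^2,$$
so that $n^2|w|^2-n'^2|w'|^2=k+\alpha l$. Then $(k,l)$ is an integer point of the parallelogram
$$\mathcal{P}=\{(k,l)\in\mathbb{R}^2\mid|l|\leq X,\ |k+\alpha l|\leq X/U\},\qquad X=C_1N^2A^2,$$
where $C_1$ depends only on $\alpha$ and $g$. If $C_0$ is large enough, then $X/U<\min(1,\alpha)$. Consequently every integer point of $\mathcal{P}$ other than the origin satisfies
\begin{equation}\label{sign}
kl<0.
\end{equation}

If $k=l=0$, then $(n,w)$ determines $n'x'$ and $n'y'$ up to sign. These tuples contribute $O(N^{2+\varepsilon}A)$ to $\mathcal{N}$. We may now suppose that $\mathcal{P}$ contains a non-zero integer point, and we distinguish two cases.

\emph{Case 1: $\mathcal{P}$ contains two linearly independent integer points.} The convex hull of $\mathcal{P}\cap\mathbb{Z}^2$ is then a lattice polygon of positive area, and Pick's theorem gives
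$$\#(\mathcal{P}\cap\mathbb{Z}^2)\ll\text{area}(\mathcal{P})\ll X^2/U\ll N^2A.$$
Fix a non-zero point $(k,l)$ of this set. By \eqref{sign}, both
$$k=(nx-n'x')(nx+n'x')\quad\text{and}\quad l=(ny-n'y')(ny+n'y')$$
are non-zero. The divisor bound leaves $O(N^\varepsilon)$ choices for $(nx,n'x',ny,n'y')$, and hence for the whole tuple. This proves \eqref{count} in the present case.

\emph{Case 2: all integer points of $\mathcal{P}$ lie on a line through the origin.} There may now be many such points, but the inequality turns into an equation. By \eqref{sign} the line is given by $qk+pl=0$ with integers $1\leq p,q\ll X$. Every tuple counted by $\mathcal{N}$ therefore satisfies
$$n'^2(qx'^2+py'^2)=n^2(qx^2+py^2).$$
Fix $(n,w)$ in one of $O(N^2A)$ ways and call the right hand side $m$. Then $1\leq qm\ll N^{12}$, and
$$qn'x'+n'y'\sqrt{-pq}$$
is an algebraic integer of norm $qm$ in $\mathbb{Q}(\sqrt{-pq})$. An imaginary quadratic field has at most six units and at most $d(qm)$ integral ideals of norm $qm$, where $d$ is the divisor function. So there are $O(N^\varepsilon)$ choices for $(n'x',n'y')$, uniformly in $p$ and $q$. This gives \eqref{count} again and proves the proposition.

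\section{Proof of Proposition \ref{prop4}}\label{proof4}

After a smooth partition of unity into $O(1)$ pieces we may assume that $g$ is supported in a fixed disc
$$\mathcal{B}=\{u\in\mathbb{C}\mid|u-u_0|\leq r\},\qquad u_0\neq0,\quad r=|u_0|/100.$$
We fix a branch of the logarithm on $|u-u_0|<5r$. Then
$$F(t)=N^{2it}\sum_{w\in\Lambda}a(w),\qquad a(w)=g\Big(\frac wN\Big)e\Big(\frac t\pi\re\log\frac wN\Big).$$

The phase is the real part of a holomorphic function, and this property survives differencing. We shall therefore only need the following form of the second derivative test. Let $\phi$ be a smooth function supported in $\mathcal{B}$ whose derivatives of every fixed order are $O(1)$. Let $f$ be holomorphic on $|u-u_0|<2r$, and suppose that $|f''(u)-c|\leq|c|/2$ on this disc for some $c\in\mathbb{C}\setminus\{0\}$. We claim that
\begin{equation}\label{second}
\sum_{w\in\Lambda}\phi\Big(\frac wN\Big)e\Big(\re f\Big(\frac wN\Big)\Big)\ll|c|+\frac{N^2}{|c|}.
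\end{equation}
The claim is verified in Section \ref{proofsecond}.

With $f(u)=(t/\pi)\log u$ and $c=-t/(\pi u_0^2)$ we obtain $F(t)\ll|t|+N^2/|t|$. This is $O(N^{7/4})$ for $N^{1/4}\leq|t|\leq N^{7/4}$, which suffices because $(10+\tau)/7\geq7/4$.

From now on let $N^{7/4}\leq|t|\leq N^\tau$, and define $H$ by
\begin{equation}\label{H}
|t|H^3=N^{(12+4\tau)/7}.
\end{equation}
Since $\tau\leq8/3$, we have
\begin{equation}\label{Hrange}
N^{(4-\tau)/7}\leq H\leq N^{125/252},
\end{equation}
and in particular $H^2=o(N)$.

For any sequence $\xi(w)$ on $\Lambda$ supported in $|w|\ll N$ and any $1\leq Y\leq N$, we have the Weyl--van der Corput inequality
$$\Big|\sum_w\xi(w)\Big|^2\ll\frac{N^2}{Y^2}\sum_{\substack{h\in\Lambda\\|h|\leq Y}}\Big|\sum_w\xi(w+h)\overline{\xi(w)}\Big|.$$
It follows by averaging over the $\asymp Y^2$ shifts of length at most $Y/2$ and applying the Cauchy--Schwarz inequality. We use it with $Y=H$, square the result, apply Cauchy--Schwarz to the sum over $h\neq0$, and use it again with $Y=H^2$. Estimating the terms with a zero shift trivially, we arrive at
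\begin{equation}\label{twice}
|F(t)|^4\ll\frac{N^8}{H^4}+\frac{N^6}{H^6}\sum_{0<|h_1|\leq H}\ \sum_{0<|h_2|\leq H^2}|E(h_1,h_2)|,
\end{equation}
where $h_1,h_2\in\Lambda$ and
$$E(h_1,h_2)=\sum_{w\in\Lambda}a(w+h_1+h_2)\overline{a(w+h_1)}\,\overline{a(w+h_2)}\,a(w).$$

Put $v_i=h_i/N$, so that $|v_i|\leq r$ for large $N$. The sum $E(h_1,h_2)$ has the shape \eqref{second} with
\begin{align*}
\phi(u)&=g(u+v_1+v_2)g(u+v_1)g(u+v_2)g(u),\\
f(u)&=\frac t\pi\big(\log(u+v_1+v_2)-\log(u+v_1)-\log(u+v_2)+\log u\big).
\end{align*}
For $|u-u_0|<2r$ we have
$$f''(u)=-\frac{6tv_1v_2}\pi\int_0^1\!\!\int_0^1\frac{ds_1\,ds_2}{(u+s_1v_1+s_2v_2)^4}.$$
Here $u+s_1v_1+s_2v_2$ lies within $|u_0|/25$ of $u_0$, and $(24/25)^{-4}-1<1/2$. The hypothesis of \eqref{second} therefore holds with $c=-6tv_1v_2/(\pi u_0^4)$, and we get
$$E(h_1,h_2)\ll\frac{|th_1h_2|}{N^2}+\frac{N^4}{|th_1h_2|}.$$
We insert this into \eqref{twice} and use $\sum_{0<|h|\leq Y}|h|^{\pm1}\ll Y^{2\pm1}$. Together with \eqref{H} and \eqref{Hrange} this yields
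$$|F(t)|^4\ll\frac{N^8}{H^4}+N^4|t|H^3+\frac{N^{10}}{|t|H^3}\ll N^{(40+4\tau)/7}+N^{(58-4\tau)/7}.$$
For $\tau\geq9/4$ the first term dominates, and the proposition follows.

\subsection{Proof of \eqref{second}}\label{proofsecond}

Write $\lambda=|c|$. We may assume $\lambda\geq1$, since otherwise the bound is trivial. By Cauchy's estimates, $f^{(\nu)}\ll_\nu\lambda$ on $\mathcal{B}$ for every $\nu\geq2$. The gradient of $\re f$, viewed as a complex number, is $\overline{f'}$. By Poisson summation the left hand side of \eqref{second} equals
$$\frac{N^2}{\sqrt\alpha}\sum_{k\in\Lambda^\ast}\mathcal{I}(k),\qquad\mathcal{I}(k)=\int_{\mathbb{C}}\phi(u)\,e\big(\re f(u)-N\langle k,u\rangle\big)du.$$
For every $k$ we have
$$|\mathcal{I}(k)|^2\leq\int_{\mathbb{C}}\Big|\int_{\mathbb{C}}\phi(u+v)\overline{\phi(u)}\,e\big(\re(f(u+v)-f(u))\big)du\Big|dv.$$
If $u$ and $u+v$ lie in $\mathcal{B}$, then the gradient in $u$ of the inner phase has length
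$$|f'(u+v)-f'(u)|=|v|\,\Big|\int_0^1f''(u+sv)ds\Big|\geq\frac{\lambda|v|}2,$$
and its derivatives of every fixed positive order are $O(\lambda|v|)$. Three integrations by parts bound the inner integral by $O((1+\lambda|v|)^{-3})$. Integrating over $v$, we conclude that
\begin{equation}\label{stat}
\mathcal{I}(k)\ll1/\lambda.
\end{equation}

Let $k_0=\overline{f'(u_0)}/N$. If $|k-k_0|\geq C(1+\lambda/N)$ for a large constant $C$, then the phase of $\mathcal{I}(k)$ has gradient of length $\asymp N|k-k_0|$ throughout $\mathcal{B}$, while its higher derivatives are $O(\lambda)$. Integration by parts gives $\mathcal{I}(k)\ll(N|k-k_0|)^{-3}$, and the sum over these $k$ is $O(N^{-3})$. To the remaining $O((1+\lambda/N)^2)$ values of $k$ we apply \eqref{stat}. Altogether the left hand side of \eqref{second} is
$$\ll N^2\Big(\frac{(1+\lambda/N)^2}\lambda+\frac1{N^3}\Big)\ll\lambda+\frac{N^2}\lambda,$$
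as claimed.

\section{Proof of Proposition \ref{prop5}}\label{proof5}

We use Jutila's large values theorem \cite[(1.4)]{Ju}, in the form recorded in \cite[(3.3)]{Bo}. Let $k\geq1$ be a fixed integer, let $|a_n|\leq1$, and let $U\geq L$. If $t_1,\ldots,t_Q\in[-U,U]$ are $1$-separated and $|\sum_{L<n\leq2L}a_nn^{it_\nu}|\geq W$ for all $\nu$, then
$$Q\ll U^\varepsilon\Big(\frac{L^2}{W^2}+\frac{UL^{4-2/k}}{W^{6-2/k}}+U\Big(\frac{L^6}{W^8}\Big)^k\Big).$$

In the situation of the proposition we may assume $U\asymp L^\kappa$. We split $D$ into $O(1)$ dyadic blocks, divide the coefficients by $O(L^\varepsilon)$, and take $2t$ as the variable. Applying the theorem to a maximal $1$-separated set of large values of each block, we find that the measure in question is
$$\ll\frac{L^{2+\varepsilon}}{W^2}\big(1+L^{e_1}+L^{e_2}\big),$$
where
$$e_1=\kappa+2-\frac2k-\Big(4-\frac2k\Big)\sigma,\qquad e_2=\kappa+6k-2-(8k-2)\sigma.$$
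For $(\sigma,\kappa)=(\frac{11}{14},\frac97)$ we take $k=3$ and obtain $e_1=e_2=0$. For $(\sigma,\kappa)=(\frac79,\frac{11}9)$ we take $k=4$ and obtain $e_1=0$, $e_2=-1/9$. This proves the proposition.

\section{Proof of Theorem \ref{thm2}}

We return to the setting of Section \ref{sec2}. Let $0<\theta<4/9$, choose $\tau<22/9$ subject to \eqref{tau}, and fix $0<\gamma<1/10$. This time $b$ is the characteristic function of $(N,(1+\gamma)N]$.

The values of $t$ with $|G(t)|\leq N^{7/9}$ contribute
$$\ll N^{2+\tau+\frac{14}9+\varepsilon}=N^{6-(\frac{22}9-\tau)+\varepsilon}$$
to $\mathcal{J}$, by Proposition \ref{prop3} with $A=1$. For $V\geq N^{7/9}$ we apply Proposition \ref{prop5} with the second pair $(\sigma,\kappa)$ and with $D=G^2$, $L=N^2$, $W=V^2$. It shows that the set of $|t|\leq N^\tau$ with $|G(t)|\geq V$ has measure $O(N^{4+\varepsilon}V^{-4})$. Summing dyadically over $V$ and using Proposition \ref{prop4}, we see that the remaining values of $t$ contribute
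$$\ll N^{\frac{20+2\tau}7+4-\frac{14}9+\varepsilon}=N^{6-\frac27(\frac{22}9-\tau)+\varepsilon}.$$
Hence \eqref{goal} and \eqref{cheb} hold for this choice of $b$.

To remove the smoothing uniformly in $\delta$, we work with short boxes and geometric sequences of parameters, as in \cite[Sections 2 and 4]{BR}. In the rest of the proof the constants in the terms $O(\gamma)$ are absolute. Fix $\beta_0>0$, let $I=[\beta_0,(1+\gamma)\beta_0]$, and put
$$B(\beta,Z,\delta)=R(\beta,(1+\gamma)Z,\delta)-R(\beta,Z,\delta).$$
We use the preceding estimates with $Z$ in place of $N$ and with $T=\beta_0Z^2/\delta$, where $Z^{-\theta}\ll\delta\leq1$.

For $\beta\in I$ and $Z<z\leq(1+\gamma)Z$ we have $1-3\gamma\leq T\delta/(\beta z^2)\leq1$. Thus, for large $Z$,
$$T\Big|\log\frac{|w|^2}{\beta z^2}\Big|\leq1-4\gamma\quad\Longrightarrow\quad\big||w|^2-\beta z^2\big|\leq\delta\quad\Longrightarrow\quad T\Big|\log\frac{|w|^2}{\beta z^2}\Big|\leq1+\gamma.$$
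Choose smooth compactly supported functions $\psi_\pm\geq0$ with
$$\psi_-\leq\mathbf{1}_{[-1+4\gamma,1-4\gamma]},\qquad\psi_+\geq\mathbf{1}_{[-1-\gamma,1+\gamma]},\qquad\widehat\psi_\pm(0)=2+O(\gamma).$$
Then $B(\beta,Z,\delta)$ lies between the two corresponding sums $S(\beta)$. By \eqref{main} and \eqref{cheb}, for large $Z$ we have
\begin{equation}\label{block}
B(\beta,Z,\delta)=(1+O(\gamma))\frac{2\pi}{\sqrt\alpha}\,\gamma Z\delta
\end{equation}
for all $\beta\in I$ outside a set of measure $O(Z^{-\rho/2})$.

We take $Z=Z_m=(1+\gamma)^m$ and $\delta=(1+\gamma)^{-n}$ with integers $0\leq n\leq\theta m+1$. The exceptional measures are summable, and $B$ is non-decreasing in $\delta$. By the Borel--Cantelli lemma, for almost every $\beta\in I$ there is therefore an $m_0$ such that \eqref{block} holds for all $Z=Z_m$ with $m\geq m_0$ and all real $\delta\in[Z_m^{-\theta},1]$.

Fix such a $\beta$ and a number $0<\theta'<\theta$. Let $N$ be large, let $N^{-\theta'}\leq\delta\leq1$, and put $Y=N^{\theta'/\theta}$, so that $Y^{-\theta}\leq\delta$. The range $z\leq Z_{m_0}$ contributes $O(1)$ to $R(\beta,N,\delta)$. In the blocks with $Z_{m_0}\leq Z_m<Y$ we enlarge $\delta$ to $\max(\delta,Z_m^{-\theta})$ and apply \eqref{block}. Their total contribution is
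$$\ll\sum_{Z_{m_0}\leq Z_m<Y}\big(Z_m\delta+Z_m^{1-\theta}\big)\ll Y\delta=o(\delta N).$$
To the blocks with $Y\leq Z_m\leq N$ the formula \eqref{block} applies directly. Their lengths $\gamma Z_m$ add up to $(1+O(\gamma)+o(1))N$, whether or not the last block is included. Therefore
$$R(\beta,N,\delta)=\big(1+O(\gamma)+o(1)\big)\frac{2\pi}{\sqrt\alpha}\,\delta N$$
uniformly in $N^{-\theta'}\leq\delta\leq1$.

Finally we let $\gamma\to0$ and $\theta\to4/9$ along sequences, and for each $\gamma$ we cover $(0,\infty)$ by countably many intervals $I$. The union $\mathcal{F}$ of all the exceptional sets is a null set, and Theorem \ref{thm2} is proved.

\end{document}
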